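\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\def\F{{\mathbb F}}
\def\D{{\mathcal D}}
\def\B{{\mathcal B}}
\DeclareMathOperator{\Hom}{Hom}

\title{Baskets and fibred positive links of maximal signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We extend Baader's classification of positive braid links with positive Seifert form to all fibred positive links. The simply laced Dynkin diagrams are joined by one infinite family and three sporadic links. We also classify positive Hopf baskets with positive Seifert form and first Betti number at least nine, and deduce the ADE link conjecture in both settings. Finally, we show that no finite list of forbidden minors detects positivity on all fibred positive links.
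\end{abstract}

\maketitle

\section{Introduction}

Subsurfaces order the Seifert surfaces in $S^3$ much as minors order graphs. We call $F$ a \emph{minor} of $\Sigma$ if it is isotopic to a subsurface of $\Sigma$ whose first homology injects into that of $\Sigma$. A Seifert form $V$ is \emph{positive} if $S=V+V^{\mathrm T}$ is positive definite, with signs chosen so that this holds for the positive Hopf band. Positivity is inherited by minors.\footnote{The definition of a minor in~\cite{B} only asks for incompressibility. Injectivity on homology is automatic if $F$ is a fibre surface, and is needed in general for positivity to be inherited.} For a fibre surface it means that the signature equals the first Betti number $b_1$.

Baader~\cite{B} proved the following alternative for the fibre surface of a prime positive braid link. Either it is a \emph{Dynkin surface}, that is, a plumbing of positive Hopf bands along one of the trees $A_n$, $D_n$, $E_6$, $E_7$, $E_8$. Or it has one of four non-positive minors $T$, $E$, $X$, $Y$, the plumbings along the affine trees $\tilde E_7$, $\tilde E_8$, $\tilde D_4$, $\tilde E_6$. He asked whether these minors detect non-positivity for all fibre surfaces that support the tight contact structure.

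In this paper we study \emph{baskets}, the surfaces obtained from a disc by successively plumbing positive Hopf bands along chords of that disc~\cite{Ru}. We will see that the fibre surface of every fibred positive link is a basket, which answers a question of Bode and Tru\"ol~\cite{BT}. The simplest baskets beyond trees are the cyclic baskets $Z(p,q)$ of Boileau, Boyer and Gordon~\cite{BBG2}. Their $p+q$ chords enclose a polygon, around which the order of plumbing goes down $p$ times and up $q$ times. The Seifert form of $Z(p,q)$ is positive if and only if $p$ is odd.

\begin{theorem} A basket with prime boundary is a Dynkin surface, or it has a minor of type $T$, $E$, $X$, $Y$ or $Z(p,q)$ with $p \geq 2$. For fibred positive links, the surfaces $Z(k,k)$ with $k \geq 2$ suffice in the last option. For positive braid links the last option can be omitted.
\end{theorem}

The last sentence is Baader's result, of which we get a new proof. Our main theorem shows what the new minors add to his list. Consider a positive diagram with a central Seifert circle and $2k$ further circles, the odd-numbered ones inside it and the even-numbered ones outside. Write $s_i$ for a crossing between the central circle and the $i$-th one. We describe the diagram by the word read along the central circle.

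\begin{theorem} The prime fibred positive links with positive Seifert form are the boundaries of the Dynkin surfaces and the following links, where $k \geq 3$ is odd and $n \geq 2k$. No two of them have the same Alexander polynomial $\Delta$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
 & diagram & $\Delta(-x)$ \\
$D_n(a_{k-1})$ & $s_2s_1\,s_2^{n-2k}\,s_3s_2\,s_4s_3\cdots s_1s_{2k}$ & $(x^k+1)(x^{n-k}+1)$ \\
$E_7(a_2)$ & $s_2s_1^2\,s_3s_2\,s_4s_3\,s_5s_4\,s_6s_5\,s_1s_6$ & $(x^3+1)(x^4-x^2+1)$ \\
$E_8(a_2)$ & $s_2s_1^2\,s_2\,s_3s_2\,s_4s_3\,s_5s_4\,s_6s_5\,s_1s_6$ & $x^8-x^6+x^4-x^2+1$ \\
$E_8(a_3)$ & $s_2s_1^2\,s_3s_2\,s_4s_3\,s_5s_4^2\,s_6s_5\,s_1s_6$ & $(x^4-x^2+1)^2$
\end{tabular}
\end{center}
\end{theorem}

The names are those of the conjugacy classes in Weyl groups with these characteristic polynomials~\cite{Ca}. The fibre surface of $D_n(a_{k-1})$ is $Z(k,n-k)$. The knots in the list are the links with odd determinant.

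\begin{corollary} The prime fibred positive knots whose signature is twice their genus are $T(2,2g+1)$, $T(3,4)$, $T(3,5)$ and the two knots $E_8(a_2)$, $E_8(a_3)$ of genus four.
\end{corollary}

Boileau, Boyer and Gordon posed the problem of determining all baskets with positive Seifert form, and those among them with an L-space cyclic branched cover~\cite{BBG2}. We solve it up to finitely many cases. Let $Q(\ell,\ell')$ be the square $Z(3,1)$ with chains of $\ell \geq 0$ and $\ell' \geq 0$ Hopf bands plumbed onto two opposite sides.

\begin{theorem} Let $\Sigma$ be a basket with prime boundary and $b_1 \geq 9$. Its Seifert form is positive if and only if $\Sigma$ is a Dynkin surface, a surface $Z(p,q)$ with $p$ odd, or a surface $Q(\ell,\ell')$. The same holds for $b_1 \leq 8$, unless the lattice $(H_1(\Sigma),S)$ is $E_6$, $E_7$ or $E_8$.
\end{theorem}

The ADE link conjecture~\cite{BBG1} predicts that a prime fibred strongly quasipositive link with an L-space cyclic branched cover bounds a Dynkin surface.

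\begin{corollary} Let $L$ be a prime link that bounds a basket but not a Dynkin surface. Then no cyclic branched cover of $L$ of order at least three is an L-space. If $L$ is a positive link, or if $b_1 \geq 9$, then neither is the double branched cover.
\end{corollary}

Baader's classification had previously been extended to divides~\cite{BD}, to checkerboard graph links~\cite{F1}, to closures of strongly quasipositive braids that contain the square of the dual Garside element~\cite{BBG2}, and to baskets with lattice $A_n$~\cite{F2}. Only Dynkin surfaces appear in these cases. Some restriction on the class of surfaces is needed: for every $g \geq 2$, infinitely many positive Hopf plumbings share the Seifert form of $T(2,2g+1)$~\cite{M}.

The surface $Z(2,1)$ is too small to contain $T$, $E$, $X$ or $Y$, so the literal answer to Baader's question is no. It remains to ask whether a longer list would do. This depends on the number of boundary components.

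\begin{theorem} A basket that bounds a knot has non-positive Seifert form if and only if it has a minor among the finitely many non-positive baskets with $b_1 \leq 9$. In contrast, for every finite set of Seifert surfaces with non-positive Seifert form, there is a fibred positive link with non-positive Seifert form whose fibre surface has none of them as a minor.
\end{theorem}

Related results are the finiteness theorem of Liechti for positive braid knots~\cite{L} and the infinite antichain of quasipositive fibre surfaces found by Breen and Capovilla-Searle~\cite{BC}.

\section{Baskets and positive links}

A fibre surface is determined up to isotopy by the underlying oriented surface and the conjugacy class of its monodromy. In these terms, a basket $\Sigma$ is a disc with $n$ bands attached. Each band is closed up by a chord to a \emph{core} $c_i$, and the monodromy is the product $\tau_{c_1}\cdots\tau_{c_n}$ of right-handed Dehn twists. Every chord diagram and every order of its chords occurs. The cores form a basis of $H_1(\Sigma)$ in which $V$ is unitriangular, and
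\begin{equation}\label{form}
S(c_i,c_i)=2, \qquad S(c_i,c_j)=-c_i\cdot c_j \quad (i<j).
\end{equation}
Deleting chords yields a \emph{sub-basket}, which is a minor.

A \emph{Hurwitz move} replaces two consecutive curves $(a,b)$ by $(\tau_a(b),a)$ or by $(b,\tau_b^{-1}(a))$. It preserves the monodromy and~\eqref{form}. If $a$ and $b$ cross once, the new curve is the same in both cases, and we call it their \emph{Hurwitz curve}. A cyclic permutation of the curves conjugates the monodromy; it is a composition of Hurwitz moves and a diffeomorphism. A \emph{system} is a tuple of curves obtained from the cores by these operations. A connected subsurface that contains a system and has first Betti number $n$ is all of $\Sigma$, up to a collar.

When the curves of a system cross pairwise at most once, we record the crossings in a graph $\Gamma$. A basket with disconnected graph is a boundary connected sum. So $\Gamma$ is connected if the boundary is prime. If in addition $S$ is positive definite, then $(H_1(\Sigma),S)$ is an irreducible root lattice, hence $A_n$, $D_n$, $E_6$, $E_7$ or $E_8$. Conversely, an irreducible lattice implies a prime boundary.

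\medskip
\noindent
\textbf{Cycles}

\noindent
The chords of an induced cycle of $\Gamma$ bound a polygon. Orient them counterclockwise around it. A corner is an \emph{ascent} if the index increases there, and a \emph{descent} otherwise. By~\eqref{form}, $S$ takes the value $-1$ on the two sides of an ascent and $+1$ on those of a descent. Equivalently, a corner is an ascent if and only if the Hurwitz curve of its two sides rounds it off. The number $p \geq 1$ of descents is the \emph{type} of the cycle. It is invariant under cyclic permutations. With $q$ ascents, the corresponding sub-basket is $Z(p,q)$.

Up to the signs of the basis vectors, the Gram matrix of a cycle of length $m=p+q$ depends only on $m$ and the parity of $p$. For odd $p$ it is that of the basis $e_1-e_2,\ldots,e_{m-1}-e_m,e_m+e_1$ of $D_m$. For even $p$ it is positive semidefinite, and its kernel is spanned by a vector $\sum \pm c_i$. Expanding the determinant gives
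\begin{equation}\label{alex}
\det(xV+V^{\mathrm T})=(x^p+1)(x^q+1) \qquad (p \text{ odd}).
\end{equation}

We call a system a \emph{cycle with tails} if its graph is a cycle with paths attached at distinct vertices, and the cycle bounds a polygon in $\Sigma$.

\begin{lemma}\label{tails} The surface of a cycle with tails is determined by the length and type of the cycle and by the positions and lengths of the tails.
\end{lemma}

\begin{proof} A tail crosses the cycle only once, so it cannot enter the polygon. This determines a neighbourhood of the curves and the polygon, which is $\Sigma$. Up to commuting disjoint curves, the order of the system is an acyclic orientation of $\Gamma$. Cyclic permutations turn sources into sinks, and such changes relate any two acyclic orientations of the same type~\cite{P}.
\end{proof}

\medskip
\noindent
\textbf{Positive diagrams}

\noindent
Take a reduced positive diagram of a fibred positive link. Its canonical Seifert surface $\Sigma$ is the fibre surface, and its Seifert graph becomes a tree when parallel edges are merged (\cite{Cr}, \cite[Theorem~5.11]{FKP}). A \emph{block} is the set of all bands between two given Seifert circles. A block of $r$ bands forms, with its two discs, the fibre surface of $T(2,r)$. Any two of its bands form a positive Hopf band.

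Cut the cyclic order of the bands of a block open at any place. The $r-1$ curves through consecutive bands are the \emph{bricks}, and the monodromy of the block is the product of the twists along them. Hurwitz moves turn the bricks into the $r-1$ curves that pass through the first band, called the \emph{base}, and one other band. We draw these curves so that they cross each other inside the base. Any band can serve as the base.

\begin{lemma}\label{basket} The surface $\Sigma$ is a basket with these curves as cores. They are ordered block by block. At each Seifert circle, the blocks on one side precede those on the other side.
\end{lemma}

\begin{proof} If a Seifert circle has blocks on both sides, then $\Sigma$ is the Murasugi sum of the inner and the outer part along its disc. The monodromy is then the composition of the monodromies of the two parts~\cite{Ga}. If there is no such circle, $\Sigma$ is a boundary connected sum of blocks. By induction on the number of such circles, the monodromy is the product of those of the blocks, in an order as stated. The tree condition says that the Seifert discs and the bases form a disc. Each of our curves consists of a chord of this disc and one further band.
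\end{proof}

The \emph{block graph} $\B$ has a vertex for each block. Two blocks are adjacent if their feet interleave on a common Seifert circle, which forces them to lie on opposite sides of it. Cores or bricks of different blocks can cross only if the blocks are adjacent.

\section{Classification}

We first treat baskets in which all induced cycles have type one, then baskets with lattice $A_n$ or $D_n$, and finally positive diagrams.

\medskip
\noindent
\textbf{Cycles of type one}

\noindent
We use the directed Fukaya category. The curves of a system form a basis of $H_1(\Sigma)$. Hence there are an exact symplectic structure and a trivialisation of the tangent bundle for which they are exact and have Maslov class zero. This yields a triangulated category $\D$ over $\F_2$ with a full exceptional collection $C_1,\ldots,C_n$ such that
\begin{equation}\label{hom}
\dim \Hom^*(C_i,C_j)=\iota(c_i,c_j) \qquad (i<j).
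\end{equation}
Here $\iota$ is the geometric intersection number, which equals the rank of Floer cohomology~\cite{DRS}. Seidel proved that Hurwitz moves correspond to mutations of the collection, so that~\eqref{hom} persists under them (\cite{S1}, \cite[Sections~5 and~17]{S2}). The same holds for any subsequence of the curves.

The proof of the next lemma borrows the technique of one-point extensions from the representation theory of quivers~\cite{H}.

\begin{lemma}\label{one} Let $\Sigma$ be a basket with connected graph in which every induced cycle has type one. Then $\Sigma$ has a minor $T$, $E$, $X$ or $Y$, or else Hurwitz moves turn its cores into a system whose graph is a Dynkin tree. In the second case $\Sigma$ is a Dynkin surface.
\end{lemma}

\begin{proof} We use induction on $n$, the case $n=1$ being clear. After a cyclic permutation, the graph $\Gamma'$ of $c_1,\ldots,c_{n-1}$ is connected. We may assume that the second alternative holds for this sub-basket. Let $\D' \subset \D$ be generated by $C_1,\ldots,C_{n-1}$. This subcategory is admissible, so it contains an object $G$ with $\Hom^*(C,G)=\Hom^*(C,C_n)$ for all $C$ in $\D'$. We have $G \neq 0$, since $\Gamma$ is connected.

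We claim that $G$ is indecomposable. Suppose that $G=G_1\oplus G_2$ with both summands non-zero. By~\eqref{hom}, the neighbours of $c_n$ split into two non-empty sets, according to whether they have morphisms to $G_1$ or to $G_2$. The other cores have no morphisms to $G$. A shortest path in $\Gamma'$ between the two sets forms an induced cycle with $c_n$. This cycle has type one, so its only descent follows $c_n$. Thus the path consists of cores $v_1,\ldots,v_r$ with increasing indices, and all corners between them are ascents.

The curve $c=\tau_{v_1}\cdots\tau_{v_{r-1}}(v_r)$ rounds off these corners and turns the polygon into a bigon between $c$ and $c_n$. There are no other crossings between the two curves, so $\iota(c,c_n)=0$. The corresponding mutated object $C$ therefore satisfies $\Hom^*(C,G)=0$. On the other hand, the class of $C$ in the Grothendieck group is a signed sum of the classes belonging to $v_1,\ldots,v_r$. Exactly one of these curves has morphisms to $G_1$, and they form a space of dimension one. So $\Hom^*(C,G_1)$ has Euler characteristic $\pm 1$. This contradiction proves the claim.

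Now apply Hurwitz moves to $c_1,\ldots,c_{n-1}$ until their graph is a Dynkin tree. Their directed $A_\infty$-category then has no non-trivial products, since a product requires a cycle in the graph. After shifting the objects, it is the Ext-algebra of the simple representations of a quiver on this tree. Hence $\D'$ is the derived category of a Dynkin quiver, and the $C_i$ are the simple objects up to shift.

In this category, every indecomposable object is obtained from an indecomposable injective by a shift and a power of the Serre functor~\cite{H}. An indecomposable injective receives a one-dimensional space of morphisms from one simple object and none from the others. Moreover, the Serre functor acts on a full exceptional collection by mutations, up to shifts~\cite{Bo}. So further Hurwitz moves lead to a system in which $c_1,\ldots,c_{n-1}$ still form the Dynkin tree, and $c_n$ meets exactly one of them, exactly once.

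The graph of this system is a tree, and $\Sigma$ is a plumbing of positive Hopf bands along it. If the tree is not a Dynkin tree, it contains $\tilde E_6$, $\tilde E_7$, $\tilde E_8$ or some $\tilde D_m$. The first three give $Y$, $T$ and $E$. In the last case, the chain joining the branch vertices is the fibre surface of some $T(2,r)$, and the four leaves are plumbed along cocores of its first and last band. Deleting the other bands leaves $X$.
\end{proof}

This proves the first sentence of Theorem~1.

\medskip
\noindent
\textbf{The lattices $A_n$ and $D_n$}

\begin{lemma}\label{typeD} Let $\Sigma$ be a basket with lattice $A_n$ or $D_n$ that has an induced cycle of type $p>1$. If the cycle has length at least five, then $\Sigma=Z(p,n-p)$. Otherwise $\Sigma$ is $Z(3,n-3)$, a surface $Q(\ell,\ell')$ or a Dynkin surface.
\end{lemma}

\begin{proof} By positivity $p$ is odd, so the cycle has length at least four. As in~\cite{CGSS}, we write the cores as roots $\pm e_u\pm e_v$ and regard them as the edges $uv$ of a connected multigraph $H$. They are linearly independent, so $H$ has at most one cycle. Two cores cross if and only if their edges have exactly one vertex in common. Hence the given cycle of $\Gamma$ is either the cycle of $H$, or a square in which two opposite sides form a double edge of $H$.

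\smallskip
\emph{First case: $H$ has a cycle of length at least four.} Draw the chords straight, and let $K_u$ be the set of chords at a vertex $u$ of $H$. They cross pairwise. Let $R_u$ be the union of those cells of their arrangement that stay away from the boundary of the disc. This set is contractible. A chord outside $K_u$ crosses at most one member of $K_u$. All the other members lie on one side of it, so it misses $R_u$. It follows that the sets $R_u$ are disjoint, and we collapse each of them to a point, again called $u$. For a leaf $u$ of $H$, we choose the point $u$ in the band of its edge.

A neighbourhood of the cores now has an involution that rotates by $\pi$ about each vertex and exchanges the two halves of each core. The quotient is an annulus containing $H$, and the Dehn twists are the lifts of the half twists along the edges. We recover $\Sigma$ by adding the polygon of the cycle. No chord enters this polygon, since it would join two vertices of the cycle. So all the other edges of $H$ lie on the opposite side of the cycle, which we call the outside.

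Let $u$ be a vertex of the cycle of degree at least three. Any three cores through $u$, slightly perturbed, bound a triangle, which has type one by positivity. Thus the cyclic order of the indices at $u$ agrees with the cyclic order of the edges around $u$. Choose two neighbouring edges $b$ and $c=uw$ around $u$, with $b$ on the cycle and $c$ not. After a cyclic permutation, no edge at $u$ has its index between those of $b$ and $c$. The cores in the branch beyond $w$ meet only $c$ and each other, and the remaining cores not at $u$ miss $c$. So we can make $b$ and $c$ consecutive by commutations.

For every further edge $x$ at $u$, the corner of $b$ and $c$ in the triangle $b,c,x$ is an ascent. Hence their Hurwitz curve is disjoint from $x$. The Hurwitz move that keeps $c$ therefore slides the end of $b$ along $c$ from $u$ to $w$, across the empty corner between the two edges. The new cycle passes through $w$ and still has all other edges on the outside. The old corners keep their nature. The new corner at $w$ is an ascent, because it is rounded off by $b$, the Hurwitz curve of its two sides. So the type is still $p$. We repeat this until $H$ is a cycle, and Lemma~\ref{tails} gives $\Sigma=Z(p,n-p)$.

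\smallskip
\emph{Second case: $H$ has a double edge $a,a'$ between $u$ and $v$.} The square provides a further chord at $u$ and one at $v$. Every chord crosses both of $a,a'$ or neither. No chord separates $a$ from $a'$, since it would cross these two further chords and give $H$ a second cycle. As $\Gamma$ is connected, no chord at all lies between $a$ and $a'$. So the two chords are parallel.

The above collapse, applied to the tree $H-a'$, exhibits $\Sigma$ as a double branched cover of a disc with a hole punched on the core $a$. The curves $a$ and $a'$ pass on either side of the hole. Choose a maximal path in the tree that contains $a$. At a vertex of the path of degree at least three, take an edge $b \neq a$ of the path. One of its two neighbours around that vertex is an edge $c$ off the path. We slide $b$ along $c$ as before. At $u$ and $v$, the statement on cyclic orders applies to $a$ and to $a'$ separately, so neither of them obstructs the move.

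Each slide lengthens the path, and none affects the square between $a$ and $a'$. We end with a square with tails on two opposite sides. If its type is three, this is $Q(\ell,\ell')$. If its type is one, it is a Dynkin surface by Lemmas~\ref{tails} and~\ref{one}.
\end{proof}

Theorem~3 follows from Lemmas~\ref{one} and~\ref{typeD}. For the converse direction, note that the Gram matrix of $Q(\ell,\ell')$ is that of the roots of a path with one double edge, a basis of $D_{\ell+\ell'+4}$.

\medskip
\noindent
\textbf{Positive diagrams without cycles of blocks}

\noindent
Let $\Sigma$ be the basket of Lemma~\ref{basket} and suppose that $\B$ is a forest. This is the case for a positive braid, where each Seifert circle carries at most two blocks. We claim that all induced cycles of $\Gamma$ have type one.

The cores of a block cross pairwise. An induced cycle within one block is therefore a triangle, and has type one by positivity of the block. Any other induced cycle contains at most two cores of each block, and these are consecutive. Since $\B$ is a forest, it meets exactly two blocks. The two corners between different blocks are one ascent and one descent.

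Consider a corner between two cores $a_1,a_2$ of the same block. It lies in the base, and both of its sides lead into the disc of the common Seifert circle. So $a_1$ and $a_2$, oriented along the polygon, run through the base in opposite directions. Their sum is the class of the Hopf band formed by their two other bands. Hence $S(a_1,a_2)=-1$, and the corner is an ascent. This proves the claim, and Lemma~\ref{one} applies.

\medskip
\noindent
\textbf{Positive diagrams with a cycle of blocks}

\noindent
Let $B_1,\ldots,B_{2k}$ be a shortest cycle of $\B$. By the tree condition its blocks share one Seifert circle. They lie alternately inside and outside it, so the length is indeed even, and $k \geq 2$.

The blocks of the cycle other than $B_{i-1},B_i,B_{i+1}$ form a path in $\B$, and none of them interleaves with $B_i$. So their feet lie in a single gap between two feet of $B_i$. Let $I_i$ be the closed arc complementary to this gap. Two such arcs meet if and only if their indices are cyclically consecutive. Thus they cover the circle in order, each overlapping the next.

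For each $i$, take the two bands at the ends of $I_i$ and use one of them as the base. The resulting $2k$ cores form an induced cycle, whose corners alternate between ascents and descents by Lemma~\ref{basket}. So $Z(k,k)$ is a sub-basket. This completes the proof of Theorem~1.

Now suppose that the link is prime and $S$ is positive definite. Then $k$ is odd, and the lattice has rank $n \geq 2k$ and contains $D_{2k}$. If the lattice is $D_n$, Lemma~\ref{typeD} gives $\Sigma=Z(k,n-k)$. Otherwise $k=3$, the lattice is $E_7$ or $E_8$, and $n \leq 8$. In this case, a block off the cycle is adjacent to at most one $B_i$, since $\B$ has no cycle shorter than six.

The feet of $B_i$ and $B_{i+1}$ in $I_i\cap I_{i+1}$ spell a word that begins with $s_{i+1}$ and ends with $s_i$. We may assume that it has the form $s_{i+1}^as_i^b$. Indeed, since $n \leq 8$, the only other possibility is $s_{i+1}s_is_{i+1}s_i$, with no further extra crossings in the diagram. A third Reidemeister move changes this word into $s_is_{i+1}s_i^2$, whose first letter leaves the overlap.

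We pass to the system of bricks, ordering the bands of $B_i$ along $I_i$. Exactly one brick of $B_i$ crosses a brick of $B_{i+1}$, and it crosses only one. So the bricks of the $B_i$ form a cycle of some length $m \in \{6,7,8\}$, with paths attached. The corners within a block are ascents, as above, so the cycle has type three. We go through the values of $m$.

\smallskip
If $m=8$, the lattice is $D_8$, which we have excluded.

\smallskip
If $m=7$, there is one more brick, and it crosses one or two bricks of the cycle. If it crosses two, they are the two bricks of one block. It is then represented by a root $\pm e_j+e_8$, and the lattice is again $D_8$. We are left with $Z(3,4)$ with one leaf.

\smallskip
If $m=6$, each further brick crosses at most one brick of the cycle. For $n=7$ we get $Z(3,3)$ with one leaf. For $n=8$, let $y$ and $z$ be the further bricks, where $y$ crosses the cycle. The inverse of the Gram matrix of the hexagon has entries $\pm(3-d)/2$, where $d$ is the distance along the hexagon. The projections of $y$ and $z$ to the orthogonal complement of the hexagon thus have the Gram matrix
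$$
\begin{pmatrix} 1/2 & \pm1 \\ \pm1 & 2 \end{pmatrix}
\quad\text{or}\quad
\begin{pmatrix} 1/2 & s \\ s & 1/2 \end{pmatrix},
\qquad s=S(y,z)\pm\frac{3-d}{2}.
$$
The first occurs if $z$ misses the cycle, and it is degenerate. The second occurs if $y$ and $z$ cross the cycle at distance $d$, and it is positive definite only for $s=0$. So either $d=1$ and $y$ crosses $z$, or $d=3$ and they are disjoint. The first option would give a second crossing between the bricks of some $B_i$ and $B_{i+1}$, or a cycle of length at most four in $\B$. We are left with $Z(3,3)$ with leaves on two opposite sides.

\smallskip
By Lemma~\ref{tails}, each of these graphs determines the surface. Conversely, the bricks of the four diagrams in Theorem~2 form, in order, $Z(k,n-k)$, then $Z(3,3)$ with one leaf, $Z(3,4)$ with one leaf, and $Z(3,3)$ with two opposite leaves. All are positive by the projection just used; for $Z(3,4)$ the projected leaf has norm $2-7/4$. Their lattices are irreducible, so the links are prime.

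It remains to compute $P=\det(xV+V^{\mathrm T})$, which equals $\Delta(-x)$ up to a unit. For a leaf $y$ of $\Gamma$ with neighbour $c$, we have
$$P_\Gamma=(x+1)P_{\Gamma-y}-xP_{\Gamma-y-c}.$$
A path with $j$ vertices has $P=1+x+\cdots+x^j$. Together with~\eqref{alex}, this gives the table. The polynomials in it differ from each other and from those of the Dynkin surfaces. This proves Theorem~2.

\section{Minors and branched covers}

\noindent
\textbf{Finite lists}

\noindent
Let $\Sigma$ be a basket that bounds a knot, and suppose that all its sub-baskets with at most nine chords are positive. We show that $\Sigma$ is positive. We may assume that $\Gamma$ is connected and $n \geq 10$.

By the line graph of a multigraph we mean the graph in which two edges are adjacent if they share exactly one vertex. A connected graph is such a line graph as soon as all its connected induced subgraphs with at most six vertices are~\cite{Cu}. Every such subgraph of $\Gamma$ extends to a connected sub-basket with nine chords. Its lattice is $A_9$ or $D_9$, so its graph is a line graph. Hence $\Gamma$ is the line graph of a multigraph $H$.

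The intersection form modulo two is the pullback of the dot product under the map $uv \mapsto e_u+e_v$. For a knot it is non-degenerate, so $H$ is a tree. All triangles of $\Gamma$ are positive. We can therefore choose the signs of the cores, one clique at a time, so that $S$ is the Gram matrix of the linearly independent vectors $e_u+e_v$. This proves the first half of Theorem~4.

For the second half, let $k$ be even and $\Sigma=Z(k,k)$. This is the fibre surface of the positive diagram $s_2s_1\,s_3s_2\cdots s_1s_{2k}$. The form $S$ is positive semidefinite, with kernel spanned by some $\delta=\sum\pm c_i$. Number and orient the cores along the polygon. The radical of the intersection form, which is the image of $H_1(\partial\Sigma)$, is generated by
$$\alpha=c_1+c_3+\cdots+c_{2k-1}, \qquad \beta=c_2+c_4+\cdots+c_{2k}.$$
We have $S(\alpha,\alpha)=S(\beta,\beta)=2k$ and $S(\alpha,\beta)=0$. So $S(\gamma,\gamma)\geq 2k$ for every non-zero class $\gamma$ in the radical.

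Let $F$ be a non-positive minor, placed in the interior of $\Sigma$. Then $H_1(F)$ contains a non-zero multiple of $\delta$. So every proper arc disjoint from $F$ has intersection number zero with $\delta$. Modulo two, $\delta=\alpha+\beta$ is a non-zero sum of boundary components. Hence some component of $\Sigma\setminus F$ contains some, but not all, components of $\partial\Sigma$. The curves of $\partial F$ that border it add up to a non-zero class $\gamma$ in the radical, and $S(\gamma,\gamma)\geq 2k$.

A given surface $F$ has only finitely many sums of distinct boundary curves. It is therefore a minor of $Z(k,k)$ for only finitely many even $k$. This completes the proof of Theorem~4.

\medskip
\noindent
\textbf{Branched covers}

\noindent
We prove Corollary~2. Basket links are strongly quasipositive~\cite{Ru}. Suppose that the $r$-fold cyclic branched cover of $L$ is an L-space. By \cite[Theorem~1.1]{BBG1}, the form $(1-\zeta)V+(1-\bar\zeta)V^{\mathrm T}$ is then definite for all $\zeta=e^{i\theta}$ with $2\pi/r\leq\theta\leq 2\pi-2\pi/r$. This passes to minors. In particular $S$ is positive definite, and Theorem~1 provides a minor $Z(p,q)$ with $p \geq 3$ odd. By~\eqref{alex}, its form degenerates at $\zeta=-e^{i\pi/p}$. Hence $r=2$.

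Cyclic baskets other than Dynkin surfaces have no L-space cyclic branched cover~\cite{BBG2}. By Theorems~2 and~3, the remaining cases are $E_7(a_2)$, $E_8(a_2)$, $E_8(a_3)$ and $Q(\ell,\ell')$ with $\ell+\ell'\geq 5$. Each is a cycle of type three with tails. Let $M_3$ be its double branched cover. Let $M_1$ be that of the basket obtained by changing two descents into ascents. This basket is a Dynkin surface by Lemma~\ref{one}, so $M_1$ is spherical and an L-space.

By~\cite{AK}, both manifolds are obtained by surgery on the link formed by doubling the stacked chords, with linking matrix $-S$. The cycle gives a closed chain of unknots, with one clasp for each corner. The tails give linear chains hooked into it. Changing a descent into an ascent reverses a clasp. This amounts to a half twist of the closed chain, always in the same sense. So $M_3$ is obtained by $\pm1$-surgery on a null-homologous knot $J\subset M_1$, namely the meridian of a solid torus around the chain.

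The Alexander module of $J$ is presented by the matrix $S$ in which the two entries of one edge of the cycle are multiplied by $t$ and $t^{-1}$. Hence
$$\Delta_J(t)=\det S+\kappa\,(t-2+t^{-1}),$$
where $\kappa$ is the determinant of the Gram matrix of the tails. A tail of length $\ell$ contributes the factor $\ell+1$.

The exterior of $J$ has two L-space fillings, so every coefficient of its Turaev torsion is $0$ or $1$~\cite{RR}. Summing over the torsion subgroup of its first homology, which has order $\det S$, we obtain the series
$$\frac{t\,\Delta_J(t)}{1-t}=\kappa+(\det S-\kappa)\,t+\det S\,(t^2+t^3+\cdots).$$
Thus $\kappa\leq\det S$. This fails for $E_8(a_2)$ and $E_8(a_3)$, where $\det S=1$ and $\kappa$ is $2$ and $4$, respectively. It also fails for $Q(\ell,\ell')$, where $\det S=4$ and $\kappa\geq 6$.

For $E_7(a_2)$ we have $\kappa=\det S=2$. So in each of the two spin$^c$ structures of $M_1$, the torsion is that of a trefoil. By the surgery formula for null-homologous knots with L-space surgeries (\cite{OS2}, \cite[Section~8]{Gn}), both correction terms change by $\pm2$. Those of $M_1$, the boundary of the negative definite $E_7$-plumbing, are $7/4$ and $1/4$. So $7/4$ is not a correction term of $M_3$.

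However, $M_3$ bounds the Lefschetz fibration with vanishing cycles $c_1,\ldots,c_7,c_1,\ldots,c_7$. This is a negative definite Stein domain with $b_2=7$. Its first Chern class vanishes, since the cores have Maslov class zero. The contact invariant of its boundary is non-zero~\cite{OS1}, and in an L-space its degree forces the correction term to be $b_2/4=7/4$. This contradiction proves Corollary~2.

\medskip
To sum up, the classification is complete for fibred positive links, and for baskets it is complete outside the lattices $E_6$, $E_7$ and $E_8$. We have not listed the finitely many baskets with these three lattices. By Lemma~\ref{one}, each of them is a Dynkin surface or contains a cycle of odd type at least three. Nor have we settled the ADE link conjecture for the double branched covers of all baskets with $b_1 \leq 8$. It would be interesting to know whether the twisting argument above can be adapted to baskets with several cycles.

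\end{document}
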